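\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\rad}{Rad}

\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\be}{{\mathbf e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[The Largest Degree of a non-Denniston Mathon Arc]{On the Largest Degree
of a non-Denniston Maximal Arc from Mathon's Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mathon asked for the largest $d$ such that his construction yields a
non-Denniston maximal arc of degree $2^d$ in $\PG(2,2^m)$. For $m\ge 7$,
$m\neq 9$, Fiedler, Leung and Xiang narrowed the answer down to the two values
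$\floor{\frac m2}+1$ and $\floor{\frac m2}+2$. We determine the answer for every
$m\ge 5$ other than $11$ and $13$. It is $\floor{\frac m2}+1$ for all even
$m\ge 6$ and all odd $m\ge 15$, and it is $\floor{\frac m2}+2$ for $m=5,7,9$.
For $m=7$ we exhibit a non-Denniston maximal arc of degree $32$ in $\PG(2,128)$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{maximal arc of degree $n\ge 2$} in a finite projective plane is a
nonempty set of points that meets every line in $0$ or $n$ points. These sets go
back to Barlotti \cite{B}. Ball, Blokhuis and Mazzocca \cite{BBM} showed that a
Desarguesian plane of odd order contains only trivial ones. In the planes
$\PG(2,2^m)$ there are constructions due to Denniston \cite{Den}, Thas
\cite{Thas74, Thas80} and Mathon \cite{Mat}. We recall the first and the last of
these. Throughout, $\trace$ is the trace from $\F_{2^m}$ to $\F_2$.

Denniston starts from an irreducible binary quadratic form $Q$ over $\F_{2^m}$
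and an additive subgroup $A$ of $\F_{2^m}$ of order $2^d$. The points $(x,y,1)$
with $Q(x,y)\in A$ form a maximal arc of degree $2^d$. Its images under
collineations are the \emph{Denniston maximal arcs}. Each of them consists of one
point and $2^d-1$ non-degenerate conics from a pencil.

Mathon found that the conics need not lie in a pencil. Write
$F_{\alpha,\beta,\lambda}$ for the conic $\alpha x^2+xy+\beta y^2+\lambda z^2=0$,
and call a polynomial \emph{linear} if its degree is at most $1$.

\begin{theorem}[{\cite[Theorem~2.5]{Mat}}]\label{thm:Mathon}
Let $A$ be an additive subgroup of $\F_{2^m}$ of order $2^d$, and suppose that
the polynomials
\[
p(x)=\sum_{i=0}^{d-1}a_ix^{2^i-1},\qquad q(x)=\sum_{i=0}^{d-1}b_ix^{2^i-1}
\]
over $\F_{2^m}$ satisfy
\begin{equation}\label{eq:trace}
\trace(p(\lambda)q(\lambda))=1\quad\text{for all }\lambda\in A\setminus\{0\}.
\end{equation}
Then the union of $\{(0,0,1)\}$ and the conics
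$F_{p(\lambda),q(\lambda),\lambda}$, $\lambda\in A\setminus\{0\}$, is a maximal
arc of degree $2^d$. It is a Denniston maximal arc if $p$ and $q$ are linear.
\end{theorem}

Such an arc is said to be \emph{generated by a $\{p,q\}$-map}. Every arc that
comes from one of Mathon's closed sets of conics has this form
\cite[Section~1]{FLX2}. Let $d(m)$ be the largest $d$ for which a $\{p,q\}$-map
generates a non-Denniston maximal arc of degree $2^d$ in $\PG(2,2^m)$. The
determination of $d(m)$ is the third problem at the end of \cite{Mat}.

The constructions in \cite{Mat}, \cite{HM} and \cite{FLX1} give
\begin{equation}\label{eq:lower}
d(m)\ge \floor{\frac m2}+1\quad (m\ge 5),\qquad d(5)\ge 4,\qquad d(9)\ge 6.
\end{equation}
For the last two inequalities see \cite[p.~362]{Mat} and \cite{HM},
respectively; all three are recorded in \cite{FLX2}. Fiedler, Leung and Xiang
\cite{FLX2} proved that the first bound is sharp for $m\neq 9$ if one restricts
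to $q=1$. For general $q$ they proved
\[
d(m)\le \floor{\frac m2}+2\qquad (m\ge 7,\ m\neq 9),
\]
and asked whether equality ever holds. Hamilton and Thas \cite{HT} later showed
that Mathon's arcs correspond to additive partial flocks of the quadratic cone,
and De Clerck, De Winter and Maes \cite{DDM1, DDM2} studied both objects
geometrically. To our knowledge the bound of \cite{FLX2} has not been improved.
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $m\ge 5$ and $m\neq 11,13$. Then
\[
d(m)=\begin{cases}
\floor{\frac m2}+2 & \text{if } m=5,7,9,\\[2pt]
\floor{\frac m2}+1 & \text{otherwise.}
\end{cases}
\]
\end{theorem}

For $m=11$ and $m=13$ we have not been able to decide between the two values.

The paper is organized as follows. In Section~\ref{sec:even} we settle the case
of even $m$. We attach to a $\{p,q\}$-map a linearized polynomial of degree
$16$. A non-Denniston arc with $d=\frac m2+2$ would force this polynomial to split
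over $\F_{2^m}$, and a trace identity shows that it does not. In
Section~\ref{sec:odd} we treat odd $m$. For $m\ge 15$ we combine a Pl\"ucker
relation with Moore determinants for the automorphism $x\mapsto x^{2^{(m+1)/2}}$.
For $m=7$ we give an example, which answers the question of \cite{FLX2} in the
affirmative. Our starting point is the method of \cite{FLX1, FLX2}: the sums
over $A$ that we evaluate are, in another notation, coefficients of the
polynomial $T(x)S(x)$ studied there.

\section{The Largest Degree of non-Denniston Maximal Arcs when $m$ is Even}
\label{sec:even}

From now on $A$, $p$ and $q$ are as in Theorem~\ref{thm:Mathon}. In particular
(\ref{eq:trace}) holds. The following theorem gives the upper bound for even $m$,
and it is also the first step for odd $m$.

\begin{theorem}\label{thm:even}
Let $m\ge 5$, $d>\frac m2+1$ and $(m,d)\neq(9,6)$. If $p$ and $q$ are not both
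linear, then $m$ is odd, $d=\frac{m+3}2$, and
$a_{d-1}b_{d-2}\neq a_{d-2}b_{d-1}$.
\end{theorem}

We begin with some notation. Put $r=m-d$, so that $d>\frac m2+1$ means
$d\ge r+3$. Let $V$ be the $\F_{2^m}$-vector space of additive maps
$A\to\F_{2^m}$. It has dimension $d$, and it contains the maps
$\phi_i(x)=x^{2^i}$, whose indices we read modulo $m$. Fix an $\F_2$-basis
$\omega_1,\dots,\omega_d$ of $A$, and for $\ell_1,\dots,\ell_d\in V$ write
\[
[\ell_1,\dots,\ell_d]=\det(\ell_i(\omega_j)).
\]
This bracket does not depend on the order of its entries, and it is nonzero
exactly when they form a basis of $V$. Both parts of the next lemma are well
known.

\begin{lemma}\label{lem:basic}\
\begin{enumerate}
\item For $\ell_1,\dots,\ell_n\in V$, the sum
$\sum_{x\in A}\ell_1(x)\cdots\ell_n(x)$ equals $0$ if $n<d$, and equals
$[\ell_1,\dots,\ell_d]$ if $n=d$.
\item If $\gcd(s,m)=1$, then $\phi_i,\phi_{i+s},\dots,\phi_{i+(d-1)s}$ is a basis
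of $V$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Write $x=\sum c_j\omega_j$ and expand. The sum of $c_{j_1}\cdots c_{j_n}$
over $\F_2^d$ is $1$ if all $d$ indices occur among $j_1,\dots,j_n$, and is $0$
otherwise.

(2). The automorphism $\sigma(x)=x^{2^s}$ of $\F_{2^m}$ has fixed field $\F_2$.
Since $\phi_i(A)$ has dimension $d$, it is enough to show that the kernel of
$\sum_{j=0}^nc_j\sigma^j$ has dimension at most $n$ when $c_n\neq0$. If the kernel
contains $\omega\neq 0$, then after substituting $\omega x$ for $x$ we may assume
that $\sum c_j=0$. The map is then
$\bigl(\sum_{j<n}(c_0+\dots+c_j)\sigma^j\bigr)\circ(\sigma+1)$, and induction on
$n$ applies.
\end{proof}

Next we rewrite (\ref{eq:trace}). Every exponent in $p(x)q(x)$ is less than
$2^d-1$, so it has fewer than $d$ binary ones. Hence $\sum_{x\in A}p(x)q(x)=0$ by
Lemma~\ref{lem:basic}. Taking traces gives $\trace(a_0b_0)=1$. As in
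\cite[Section~3]{FLX2}, it follows that the quadratic form
\[
N(X,Y)=b_0X^2+XY+a_0Y^2
\]
has no nontrivial zero in $\F_{2^m}^2$. Its polar form is
$\langle (X,Y),(X',Y')\rangle=XY'+X'Y$. Put
\[
\be_i=(\sqrt{a_i},\sqrt{b_i}),\qquad
(\xi(x),\eta(x))=\sum_{i=1}^{d-1}x^{2^{i-1}}\be_i ,
\]
and define the polynomial $h(x)$ by
\begin{equation}\label{eq:h}
xh(x)=N(\xi(x),\eta(x))=\sum_{i=1}^{d-1}N(\be_i)x^{2^i}
+\sum_{1\le i<j\le d-1}\langle\be_i,\be_j\rangle x^{2^{i-1}+2^{j-1}}.
\end{equation}
Since $p=a_0+\xi^2/x$ and $q=b_0+\eta^2/x$, we have
$pq=a_0b_0+h+(\xi\eta/x)+(\xi\eta/x)^2$. Therefore
\begin{equation}\label{eq:zero}
\trace(h(x))=0\quad\text{for all }x\in A.
\end{equation}
We will also use the fact that if a symmetric $\F_2$-bilinear form $\beta$ on
$\F_{2^m}$ vanishes on $B\times B$ for a subspace $B$, then $B\subseteq B^\perp$,
and so
\begin{equation}\label{eq:iso}
2\dim B\le m+\dim\rad\beta .
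\end{equation}

Our first goal is to show that $\be_{d-1}\ne0$. This step follows the arguments
of \cite{FLX2} and uses the following result from that paper.

\begin{theorem}[{\cite[Theorem~2.4]{FLX2}}]\label{thm:FLX}
Suppose that $m\ge 10$ and $3\le t\le r\le\floor{\frac{m-3}2}$. For any
$\F_2$-independent $\mu_1,\dots,\mu_r\in\F_{2^m}$ there is an $r$-subset $I$ of
$\{0,1,\dots,m-t-3\}$ that does not contain $t$ consecutive integers and for which
the matrix $(\mu_k^{2^i})_{1\le k\le r,\ i\in I}$ is nonsingular.
\end{theorem}

\begin{lemma}\label{lem:top}
Under the hypotheses of Theorem~\ref{thm:even}, we have $\be_{d-1}\neq 0$.
\end{lemma}

\begin{proof}
Let $t\ge2$ be the largest index with $\be_t\neq0$, and suppose that $t\le d-2$.
The leading term of $h$ is $cx^{2^t-1}$, where $c=N(\be_t)\ne0$.

If $t=2$, then $\trace(h(x))$ is a quadratic form with polar form
\[
\trace(c(x^2y+xy^2))=\trace(y^2(c^2x^4+cx)).
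\]
This form vanishes on $A\times A$, and its radical has dimension at most $2$. Now
(\ref{eq:iso}) gives $2d\le m+2$, a contradiction.

Let $t\ge3$. We choose an $r$-subset $I$ of $\{t+1,\dots,m-2\}$, not containing
$t$ consecutive integers, such that the $\phi_i$ with $i\notin I$ form a basis of
$V$. If $t>r$, take $I=\{t+1,\dots,t+r\}$. If $t\le r$, then $m\ge 2r+3\ge 9$, and
in fact $m\ge 10$ because $(m,d)\neq(9,6)$. Write $A$ as the set of common zeros of
$\trace(\mu_1x),\dots,\trace(\mu_rx)$, and let $I$ be the set from
Theorem~\ref{thm:FLX} translated by $t+1$. The matrix $(\mu_k^{2^i})_{i\in I}$ is
still nonsingular. So the relations $\sum_{i=0}^{m-1}\mu_k^{2^i}\phi_i=0$ express
the $\phi_i$ with $i\in I$ in terms of the other $d$, as required.

Put $J=\{t,\dots,m-1\}\setminus I$, a set of size $d-t$. Every exponent in $h$ other
than $2^t-1$ has fewer than $t$ binary ones. Hence (\ref{eq:zero}) and
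Lemma~\ref{lem:basic} give
\[
0=\sum_{x\in A}\trace(h(x))\prod_{j\in J}\phi_j(x)
=\sum_{s=0}^{m-1}c^{2^s}\,[\phi_s,\dots,\phi_{s+t-1},(\phi_j)_{j\in J}].
\]
The term with $s=0$ is nonzero. As $t$ and $m-1$ lie in $J$, every set of $t$
cyclically consecutive residues other than $\{0,\dots,t-1\}$ meets $J$. So each of
the other brackets has a repeated entry and vanishes. This is a contradiction.
\end{proof}

The next lemma turns (\ref{eq:zero}) into a statement about a bilinear form with
only three coefficients.

\begin{lemma}\label{lem:form}
Suppose that $d\ge4$ and $\be_{d-1}\ne0$. Then there are an $\F_2$-subspace $B$ of
$\F_{2^m}$ of dimension $d$ and elements $\alpha,\gamma,\delta\in\F_{2^m}$,
$\alpha\neq0$, such that
\begin{enumerate}
\item the form
$\beta(u,v)=\trace\bigl(\alpha u^2v^2+\gamma(u^2v^4+u^4v^2)+\delta(uv^4+u^4v)\bigr)$
vanishes on $B\times B$;
\item $\delta\neq0$ if and only if $\langle\be_{d-2},\be_{d-1}\rangle\neq0$, and in
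that case $\trace(\alpha\gamma/\delta^2)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $P(x)=\prod_{\lambda\in A}(x+\lambda)$ is linearized, say
\[
P(x)=x^{2^d}+\rho^4x^{2^{d-1}}+\theta^2x^{2^{d-2}}+\dots+\pi x,\qquad \pi\ne0 .
\]
The power sums $s_k=\sum_{\lambda\in A}\lambda^k$ are given by the expansion
\[
\sum_{k\ge0}s_kx^{-k-1}=\frac{P'(x)}{P(x)}
=\pi x^{-2^d}+\pi\rho^4x^{-2^d-2^{d-1}}+\text{lower powers of }x.
\]
For $0\le i\le j\le d-1$ put $G_{i,j}=\sum_{x\in A}h(x)x^{2^i+2^j}$. Since $h$ has
degree $2^{d-1}-1$, the sum $G_{i,j}$ is $\pi$ times the coefficient of
$x^{2^d-2^i-2^j}$ in $xh(x)$, with an additional term $\pi\rho^4N(\be_{d-1})$ when
$i=j=d-1$. The exponents in (\ref{eq:h}) are positive, are at most $2^{d-1}$, and
have at most two binary ones. So $G_{i,j}=0$ except for
\begin{equation}\label{eq:G}
\begin{aligned}
G_{d-2,d-2}&=\pi N(\be_{d-1}), & G_{d-1,d-1}&=\pi\rho^4N(\be_{d-1}),\\
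G_{d-2,d-1}&=\pi N(\be_{d-2}),\quad & G_{d-3,d-1}&=\pi\langle\be_{d-2},\be_{d-1}\rangle .
\end{aligned}
\end{equation}

Every additive map $A\to\F_2$ is given by a unique polynomial
$\ell(x)=\sum_{i=0}^{d-1}l_ix^{2^i}$. As $\ell^2+\ell$ vanishes on $A$ and has
degree at most $2^d$, there is a unique $u\in\F_{2^m}$ with $\ell^2+\ell=u^8P$. The
map $\ell\mapsto u$ is additive and injective. Let $B$ be its image. Comparing
coefficients, we find
\[
l_{d-1}=u^4,\qquad l_{d-2}=u^2+\rho^2u^4,\qquad l_{d-3}=u+\rho u^2+\theta u^4 .
\]
If $\ell$ and $\tilde\ell$ correspond to $u$ and $v$, then (\ref{eq:G}) yields
\[
\sum_{x\in A}h(x)\ell(x)\tilde\ell(x)
=\alpha u^2v^2+\gamma(u^2v^4+u^4v^2)+\delta(uv^4+u^4v),
\]
where
\[
\alpha=\pi N(\be_{d-1}),\qquad \gamma=\pi N(\be_{d-2}+\rho\be_{d-1}),\qquad
\delta=\pi\langle\be_{d-2},\be_{d-1}\rangle .
\]
Since $\ell$ and $\tilde\ell$ map $A$ into $\F_2$, the sum on the left has trace
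$0$ by (\ref{eq:zero}). This proves (1). If $\delta\neq0$, then $\be_{d-2}$ and
$\be_{d-1}$ are linearly independent, so
\[
\alpha X^2+\delta XY+\gamma Y^2
=\pi N\bigl(X\be_{d-1}+Y(\be_{d-2}+\rho\be_{d-1})\bigr)
\]
has no nontrivial zero. This proves (2).
\end{proof}

We have $\beta(u,v)=\trace(v^4E(u))$, where
\[
E(u)=\delta^4u^{16}+\gamma^2u^8+\alpha^2u^4+\gamma u^2+\delta u .
\]
Thus $\rad\beta$ is the set of roots of $E$ in $\F_{2^m}$. For $\alpha=0$ this
polynomial is familiar from supersingular curves of genus two, see \cite{MN}. We
need the following necessary condition for it to split when $\alpha$ is arbitrary.

\begin{lemma}\label{lem:split}
Let $\alpha,\gamma,\delta\in\F_{2^m}$ with $\delta\neq0$. If $E$ has $16$ roots in
$\F_{2^m}$, then $\trace(\alpha\gamma/\delta^2)=\trace(1)$.
\end{lemma}

\begin{proof}
Replacing $E(u)$ by $c^4E(cu)$, where $c\ne0$, replaces $(\alpha,\gamma,\delta)$ by
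$(c^4\alpha,c^6\gamma,c^5\delta)$ and preserves $\alpha\gamma/\delta^2$. So we may
assume that $E(1)=0$. With $\epsilon=\gamma+\delta+\delta^2$, this says that
$\alpha^2=\epsilon^2+\epsilon$. Hence
\[
\Bigl(\frac{\alpha\gamma}{\delta^2}\Bigr)^2
=\frac{(\epsilon^2+\epsilon)(\epsilon^2+\delta^2+\delta^4)}{\delta^4}
=\frac{\epsilon^4}{\delta^4}+\frac{\epsilon^2}{\delta^2}+\epsilon^2+\epsilon
+\frac{\epsilon^3}{\delta^4}+\frac{\epsilon}{\delta^2},
\]
and therefore
\begin{equation}\label{eq:two}
\trace(\alpha\gamma/\delta^2)=\trace(\epsilon^3/\delta^4)+\trace(\epsilon/\delta^2).
\end{equation}
Let $M(w)=\delta^2w^4+\epsilon w^2+\delta w$. Then
\[
M(u^2+u)=\delta^2u^8+(\gamma+\delta)u^4+(\gamma+\delta^2)u^2+\delta u,
\]
so that $E(u)=M(u^2+u)^2+M(u^2+u)$. As $u$ runs over the roots of $E$, the element
$w=u^2+u$ runs over eight elements of $\F_{2^m}$ of trace $0$, and
$M(w)\in\{0,1\}$ for each of them. Since $M$ has degree $4$, each of the two values
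is taken four times.

Choose such a $w$ with $M(w)=1$. Dividing by $\delta^2w^2$, we get
\[
\frac{\epsilon}{\delta^2}=w^2+\frac1{\delta w}+\frac1{(\delta w)^2}.
\]
Hence $\trace(\epsilon/\delta^2)=\trace(w)=0$.

The other term of (\ref{eq:two}) is the one that occurs in the classical trace
criterion for cubics \cite{BRS}. Let $0,w_1,w_2,w_1+w_2\in\F_{2^m}$ be the roots of
$M$. Then $\epsilon/\delta^2=w_1^2+w_1w_2+w_2^2$ and $1/\delta=w_1w_2(w_1+w_2)$.
With $y=(w_1/w_2)^2+w_1/w_2$ we obtain
\[
\frac{\epsilon^3}{\delta^4}=\frac{(y+1)^3}{y^2}=y+1+\frac1y+\frac1{y^2}.
\]
As $\trace(y)=0$, this element has trace $\trace(1)$, and the lemma follows from
(\ref{eq:two}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
We have $2d\ge m+3\ge 8$, and $\be_{d-1}\ne0$ by Lemma~\ref{lem:top}. So
Lemma~\ref{lem:form} applies, and (\ref{eq:iso}) gives
\[
3\le 2d-m\le\dim\rad\beta\le 4 .
\]
If $\delta=0$, then $E$ is the square of a nonzero polynomial of degree at most
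$4$, and $\dim\rad\beta\le2$. Hence $\delta\neq0$, that is,
$a_{d-1}b_{d-2}\neq a_{d-2}b_{d-1}$.

Suppose that $2d-m=4$. Then $m$ is even and $E$ has $16$ roots in $\F_{2^m}$. By
Lemma~\ref{lem:split}, $\trace(\alpha\gamma/\delta^2)=\trace(1)=0$, contrary to
Lemma~\ref{lem:form}. Therefore $2d-m=3$.
\end{proof}

Theorems~\ref{thm:Mathon} and \ref{thm:even}, together with (\ref{eq:lower}), give
the even case of Theorem~\ref{thm:main}.

\begin{theorem}
If $m\ge6$ is even, then $d(m)=\frac m2+1$.
\end{theorem}

\section{The Largest Degree of non-Denniston Maximal Arcs when $m$ is Odd}
\label{sec:odd}

For odd $m$ we have $\trace(1)=1$, and Lemma~\ref{lem:split} gives no
contradiction. We exclude the value $d=\frac{m+3}2$ by a different argument.

\begin{theorem}\label{thm:odd}
Let $m\ge 15$ be odd and let $d>\frac m2+1$. Then $p$ and $q$ are linear, so the
arc that they generate is a Denniston maximal arc.
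\end{theorem}

We keep the notation of Section~\ref{sec:even} and regard $\xi$ and $\eta$ as
elements of $V$. It is convenient to reverse the indices, so we put
$\psi_i=\phi_{-1-i}$. Let $3\le k<d$. For positive integers $n_1,\dots,n_k$ with sum
$m$ and with $n_k=d-k$, define
\[
\Delta(n_1,\dots,n_k)=[\xi,\eta,\psi_{r+k+1},\dots,\psi_m,\
\psi_{n_1},\psi_{n_1+n_2},\dots,\psi_{n_1+\dots+n_{k-2}}].
\]

\begin{lemma}\label{lem:shift}
Let $n_1,\dots,n_k$ be positive integers with sum $m$, none larger than $d-k$.
Among the $k$ cyclic shifts of $(n_1,\dots,n_k)$, consider those whose last entry is
$d-k$. Then $\Delta$ cannot be nonzero on exactly one of them.
\end{lemma}

\begin{proof}
Let $I$ be the set of the $k$ partial sums $n_1+\dots+n_j$, read modulo $m$. Since
$\psi_{i+s}^{2^s}=\psi_i$, equation (\ref{eq:zero}) gives
\begin{equation}\label{eq:C}
0=\sum_{x\in A}\trace(h(x))\prod_{i\in I}\psi_i(x)=\sum_{s=0}^{m-1}C_s^{2^s},
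\qquad C_s=\sum_{x\in A}h(x)\prod_{i\in I}\psi_{i+s}(x).
\end{equation}
Fix $s$, and let $0\le j_1<\dots<j_k\le m-1$ represent $I+s$. The sequence
\[
\mathbf n=(j_2-j_1,\ \dots,\ j_k-j_{k-1},\ m+j_1-j_k)
\]
is a cyclic shift of $(n_1,\dots,n_k)$. Hence $j_k\ge r+k$, with equality exactly
when $j_1=0$ and $\mathbf n$ ends in $d-k$. By (\ref{eq:h}),
\[
h\,\psi_{j_k}=N(\xi,\eta)\,x^{2^{m-1-j_k}-1}
=(b_0\xi^2+\xi\eta+a_0\eta^2)\,\psi_{j_k+1}\cdots\psi_{m-1}.
\]
So the summand in $C_s$ is a linear combination of three products, each of
$m+k-j_k$ elements of $V$. If $j_k>r+k$, this number is less than $d$, and $C_s=0$
by Lemma~\ref{lem:basic}. If $j_k=r+k$, the products containing $\xi^2$ and $\eta^2$
give brackets with a repeated entry, and the third gives $C_s=\Delta(\mathbf n)$.
The $k$ values of $s$ with $j_1=0$ correspond to the $k$ cyclic shifts. The lemma
follows, because the sum over $s$ in (\ref{eq:C}) cannot have exactly one nonzero
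term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Suppose that $p$ and $q$ are not both linear. By Theorem~\ref{thm:even} we have
$m=2r+3$, $d=r+3$ and $\langle\be_{d-2},\be_{d-1}\rangle\ne0$. Also $r\ge6$. For
residues $i,j$ modulo $m$ put
\begin{gather*}
D(i,j)=[\xi,\eta,\psi_{r+5},\dots,\psi_m,\psi_i,\psi_j],\\
\Lambda(i)=D(i,r+4),\qquad K(i)=D(i,3).
\end{gather*}
Both $\Lambda$ and $K$ list the values of a linear functional on $V$ at the
$\psi_i$. The support of $\Lambda$ lies in $\{1,\dots,r+3\}$, and that of $K$ lies in
$\{1,\dots,r+4\}$. Since $\psi_m,\dots,\psi_{r+3}$ are
$\phi_{-1},\dots,\phi_{d-4}$, we have
\begin{equation}\label{eq:nonzero}
\Lambda(r+3)=\langle\be_{d-2},\be_{d-1}\rangle\,[\phi_{-1},\phi_0,\dots,\phi_{d-2}]\neq0 .
\end{equation}
Moreover, $D$ comes from an alternating form on the two-dimensional quotient of $V$
by the span of $\xi,\eta,\psi_{r+5},\dots,\psi_m$. It therefore satisfies the
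Pl\"ucker relation
\begin{equation}\label{eq:plucker}
\Lambda(3)D(i,j)=K(i)\Lambda(j)+K(j)\Lambda(i).
\end{equation}

By definition,
\[
\Delta(i,\,r+3-i,\,r)=\Lambda(i),\qquad \Delta(i,\,j-i,\,r+4-j,\,r-1)=D(i,j).
\]
When the last entry of one of these sequences exceeds all the others,
Lemma~\ref{lem:shift} says that $\Delta$ vanishes on it. Thus
\begin{align}
\Lambda(i)&=0\quad\text{if }4\le i\le r-1,\label{eq:L}\\
D(i,j)&=0\quad\text{if }1\le i\le r-2,\ \ 1\le j-i\le r-2,\ \ 6\le j\le r+3.\label{eq:D}
\end{align}
We will show that these zeros leave one of the two functionals with too small a
support.

\medskip
{\bfseries Claim 1.} \emph{Let $S$ be $\{1,2,r+1,r+2,r+3\}$ or
$\{1,r+2,r+3,r+4\}$. Then the $\psi_i$ with $i\notin S$ span $V$.}

Let $s=r+2$, so that $2s\equiv1\pmod m$. The residues of $-s,0,s,2s,3s,4s,5s$ are
\[
r+1,\quad 0,\quad r+2,\quad 1,\quad r+3,\quad 2,\quad r+4 .
\]
In both cases $S$ is contained in six consecutive multiples of $s$. Its complement
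therefore contains $m-6=2r-3\ge d$ consecutive multiples of $s$, and
Lemma~\ref{lem:basic}(2) applies.

\medskip
{\bfseries Claim 2.} \emph{$\Lambda(3)\neq0$ and $\Lambda(r)\neq0$.}

Lemma~\ref{lem:shift}, applied to $(3,r,r)$, shows that $\Lambda(3)$ and
$\Lambda(r)$ are both zero or both nonzero. If both are zero, then by (\ref{eq:L})
the support of $\Lambda$ lies in $\{1,2,r+1,r+2,r+3\}$. Claim~1 then gives
$\Lambda=0$, contrary to (\ref{eq:nonzero}).

\medskip
{\bfseries Claim 3.} \emph{$K(i)=0$ for $2\le i\le r+1$.}

For $6\le i\le r+1$ we have $K(i)=D(3,i)=0$ by (\ref{eq:D}). In particular
$K(r)=0$. For $2\le i\le r-2$, equations (\ref{eq:plucker}) and (\ref{eq:D}) now give
\[
K(i)\Lambda(r)=\Lambda(3)D(i,r)=0,
\]
so $K(i)=0$ by Claim~2. This leaves only the case $r=6$, $i=5$. Here
$\Lambda(4)=\Lambda(5)=0$, so $D(4,5)=0$ by (\ref{eq:plucker}). The cyclic shifts of
$(5,4,1,5)$ that end in $5$ are $(5,4,1,5)$ and $(4,1,5,5)$, and $\Delta$ takes the
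values $D(5,9)$ and $D(4,5)$ on them. Hence $D(5,9)=0$ by Lemma~\ref{lem:shift}. Now
(\ref{eq:plucker}) gives $K(5)\Lambda(9)=0$, and $K(5)=0$ by (\ref{eq:nonzero}).

\medskip
By Claim~3 the support of $K$ lies in $\{1,r+2,r+3,r+4\}$, so $K=0$ by Claim~1. But
$K(r+4)=\Lambda(3)\neq0$ by Claim~2. This contradiction proves the theorem.
\end{proof}

By (\ref{eq:lower}), the conclusion of Theorem~\ref{thm:odd} fails for $m=5$ and
$m=9$. It also fails for $m=7$.

\begin{example}\label{ex:7}
Let $g$ be a primitive element of $\F_{2^7}$ with $g^7=g+1$. Let $A$ be the
$\F_2$-span of $g,g^2,g^3,g^4,g^5$, and let
\begin{align*}
p(x)&=1+g^{86}x+g^{126}x^3+g^{93}x^7+g^{124}x^{15},\\
q(x)&=1+g^{70}x^3+g^{119}x^7 .
\end{align*}
The table lists the logarithms to the base $g$ of $\lambda$, $p(\lambda)$,
$q(\lambda)$ and $p(\lambda)q(\lambda)$ for the $31$ nonzero $\lambda\in A$. Since
$xp(x)$ and $xq(x)$ are additive, it is determined by the five entries with
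$\lambda=g,\dots,g^5$.
{\small
\[
\begin{array}{r|rrr||r|rrr||r|rrr}
\lambda&p&q&pq&\lambda&p&q&pq&\lambda&p&q&pq\\ \hline
1&102&70&45   &10&27&121&21   &98&8&69&77\\
2&89&32&121   &91&100&104&77  &11&91&4&95\\
8&81&72&26    &58&111&8&119   &109&0&41&41\\
3&126&51&50   &22&108&98&79   &92&86&79&38\\
15&71&82&26   &5&60&95&28     &71&73&39&112\\
9&13&114&0    &29&94&61&28    &59&109&56&38\\
57&83&107&63  &65&110&123&106 &39&32&126&31\\
4&107&83&63   &68&120&101&94  &23&101&2&103\\
64&95&119&87  &17&115&74&62   &48&112&14&126\\
16&37&36&73   &113&9&47&56    &&&&\\
32&104&49&26  &33&6&22&28     &&&&
\end{array}
\]}%
For $c_0,\dots,c_6\in\F_2$, the trace of $\sum c_ig^i$ is $c_0$. It follows that
$\trace(g^k)=1$ exactly when $k$ is congruent modulo $127$ to a power of $2$ times
one of
\[
0,\ 7,\ 13,\ 19,\ 21,\ 27,\ 31,\ 43,\ 47,\ 63 .
\]
Every entry in the columns headed $pq$ has this form. So (\ref{eq:trace}) holds, and
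we obtain a maximal arc $\cK$ of degree $32$ in $\PG(2,128)$.

To see that $\cK$ is not a Denniston arc we count points on conics (cf.\
\cite{HM}). Suppose that $\cK$ consists of one point and $31$ non-degenerate conics
from a pencil. Each conic $F_{p(\lambda),q(\lambda),\lambda}$ has
$129>1+4\cdot31$ points. It thus shares five points with one of those conics, and
coincides with it. Hence the vectors $(p(\lambda),1,q(\lambda),\lambda)$,
$\lambda\in A\setminus\{0\}$, span a space of dimension $2$ over $\F_{2^7}$. Then $p$
agrees with a linear polynomial at $31$ points, which is impossible because $p$ has
degree $15$.
\end{example}

We can now complete the proof of Theorem~\ref{thm:main}.

\begin{theorem}
We have $d(5)=4$, $d(7)=5$ and $d(9)=6$. If $m\ge15$ is odd, then
$d(m)=\frac{m+1}2$.
\end{theorem}

\begin{proof}
Theorems~\ref{thm:Mathon} and \ref{thm:even} give $d(m)\le\frac{m+3}2$ for every odd
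$m\ge5$. Theorem~\ref{thm:odd} improves this to $d(m)\le\frac{m+1}2$ for $m\ge15$.
The matching lower bounds are (\ref{eq:lower}) and Example~\ref{ex:7}.
\end{proof}

Two cases of Mathon's problem remain open: whether a $\{p,q\}$-map can generate a
non-Denniston maximal arc of degree $2^7$ in $\PG(2,2^{11})$, or one of degree $2^8$
in $\PG(2,2^{13})$. By Theorem~\ref{thm:even}, such a map would have to satisfy
$a_{d-1}b_{d-2}\neq a_{d-2}b_{d-1}$.

\begin{thebibliography}{99}

\bibitem{BBM} S. Ball, A. Blokhuis and F. Mazzocca, Maximal arcs in Desarguesian
planes of odd order do not exist, \emph{Combinatorica} 17 (1997), 31--41.

\bibitem{B} A. Barlotti, Sui $\{k;n\}$-archi di un piano lineare finito,
\emph{Boll. Un. Mat. Ital.} 11 (1956), 553--556.

\bibitem{BRS} E. R. Berlekamp, H. Rumsey and G. Solomon, On the solution of
algebraic equations over finite fields, \emph{Information and Control} 10 (1967),
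553--564.

\bibitem{DDM1} F. De Clerck, S. De Winter and T. Maes, A geometric approach to
Mathon maximal arcs, arXiv:1003.2080.

\bibitem{DDM2} F. De Clerck, S. De Winter and T. Maes, Partial flocks of the
quadratic cone yielding Mathon maximal arcs, arXiv:1110.1667.

\bibitem{Den} R. H. F. Denniston, Some maximal arcs in finite projective planes,
\emph{J. Combin. Theory} 6 (1969), 317--319.

\bibitem{FLX1} F. Fiedler, K. H. Leung and Q. Xiang, On Mathon's construction of
maximal arcs in Desarguesian planes, \emph{Adv. Geom.}, special issue (2003),
S119--S139.

\bibitem{FLX2} F. Fiedler, K. H. Leung and Q. Xiang, On Mathon's construction of
maximal arcs in Desarguesian planes.~II, \emph{J. Combin. Theory Ser. A} 108 (2004),
99--122. Numbering follows arXiv:math/0401030.

\bibitem{HM} N. Hamilton and R. Mathon, More maximal arcs in Desarguesian projective
planes and their geometric structure, \emph{Adv. Geom.} 3 (2003), 251--261.

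\bibitem{HT} N. Hamilton and J. A. Thas, Maximal arcs in $\PG(2,q)$ and partial
flocks of the quadratic cone, \emph{Adv. Geom.} 6 (2006), 39--51.

\bibitem{MN} D. Maisner and E. Nart, Zeta functions of supersingular curves of
genus~2, arXiv:math/0408383.

\bibitem{Mat} R. Mathon, New maximal arcs in Desarguesian planes, \emph{J. Combin.
Theory Ser. A} 97 (2002), 353--368.

\bibitem{Thas74} J. A. Thas, Construction of maximal arcs and partial geometries,
\emph{Geom. Dedicata} 3 (1974), 61--64.

\bibitem{Thas80} J. A. Thas, Construction of maximal arcs and dual ovals in
translation planes, \emph{European J. Combin.} 1 (1980), 189--192.

\end{thebibliography}

\end{document}
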